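\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{times}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\spex}{\mathrm{spex}}
\newcommand{\SPEX}{\mathrm{SPEX}}
\newcommand{\tmld}{\mathcal{T}_{m,l+1}^{\delta}}
\newcommand{\Adj}{\mathbf{A}}
\newcommand{\tr}{^{\mathsf T}}

\begin{document}

\title{A Short Proof of the Spectral Tur\'an Theorems for a Fixed Tree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $T$ be a tree on $m$ vertices whose smaller partite set has $l+1$ vertices and minimum degree $\delta$. Desai, Kaul and Kudarzi described the $n$-vertex $T$-free graphs of largest spectral radius, and estimated that radius, in terms of $m$, $l$ and $\delta$. We give a short, self-contained proof of their two main theorems. The long part of the earlier proofs shows that an extremal graph contains $K_{l,n-l}$. We obtain this from a single inequality, which is the greedy edge bound for $T$-free graphs integrated over the level sets of the Perron vector. The proof works for $n\ge 256m^4/l$, whereas the earlier threshold was $m^{O(l)}$.
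\end{abstract}

\section{Introduction}

Tur\'an-type problems ask how large a graph can be if it has no subgraph isomorphic to a given graph $F$. In the spectral version, whose systematic study was proposed by Nikiforov~\cite{Nik}, a graph $G$ is measured by the largest eigenvalue $\lambda(G)$ of its adjacency matrix. We write $\spex(n,F)$ for the maximum of $\lambda(G)$ over $F$-free graphs on $n$ vertices, and $\SPEX(n,F)$ for the set of such graphs attaining it.

\subsection{The spectral problem for trees and our aim}

Nikiforov~\cite{Nik} solved the problem for paths and conjectured a spectral form of the Erd\H{o}s--S\'os conjecture. Cioab\u{a}, Desai and Tait~\cite{CDT} proved his conjecture and asked what happens when just one tree is forbidden. This question was taken up by Fang, Lin, Shu and Zhang~\cite{FLSZ} and by Desai, Kaul and Kudarzi~\cite{DKK}. Our aim is a simpler proof of the main theorems of~\cite{DKK}. The only outside facts we use are the existence of a non-negative Perron vector and the Rayleigh principle.

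\subsection{The parameters of a tree and the earlier proofs}

Throughout, $T$ is a tree on $m$ vertices with partite sets $A$ and $B$, where
\[
2\le |A|=l+1\le |B| \qquad\text{and}\qquad \delta=\min_{a\in A}d_T(a).
\]
As in~\cite{DKK}, we abbreviate this to $T\in\tmld$. Counting vertices and edges gives $m\ge 2l+2\ge4$ and $l\delta<m$. The graph $K_{l,k}$ is $T$-free for every $k$, because $T$ is connected and both of its partite sets have more than $l$ vertices.

\medskip
\noindent\textbf{Related Work.} Most of the effort in~\cite{DKK} and~\cite{FLSZ} on the spectral side goes into showing that every graph in $\SPEX(n,T)$ contains $K_{l,n-l}$ when $n$ is large. The shortest earlier proof known to us is in~\cite[Section~2]{FLSZ}. That proof and the one in~\cite[Section~3]{DKK} begin with a hierarchy of thresholds for the Perron weights. The number of vertices above a threshold is bounded first by $o(n)$ and then by a constant. A pigeonhole argument over $l$-sets of these vertices relates their weights to their degrees. Further estimates show that the large weights are close to $1$, that there are exactly $l$ of them, and that no exceptional vertices remain. Byrne, Desai and Tait~\cite{BDT} and Wu, Kang and Ni~\cite{WKN} prove structural results of this kind for more general families with linear Tur\'an number. For even cycles, the question of how large $n$ must be is studied in~\cite{KLSWZ}.

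\subsection{Statement and discussion of the results}

Let $f(d,n)$ be the larger root $z$ of
\[
(z-l+1)(z-d)=l(n-l).
\]
Write $S_\delta=K_{1,\delta-1}$, and write $mS_\delta$ for $m$ disjoint copies of this star. The next two statements are Theorems~2 and~3 of~\cite{DKK}, with a polynomial threshold for $n$ in place of the bound $m^{(12+o_l(1))l+42}$ given there.

\begin{thm}\label{thm:general}
Let $T\in\tmld$, $n\ge 256m^4/l$ and $G\in\SPEX(n,T)$. Then $G=H_1\vee H_2$, where $H_1$ has $l$ vertices and $\Delta(H_2)\le\delta-1$. Also, $\lambda(G)\ge\lambda(K_l\vee H_2')$ for every graph $H_2'$ on $n-l$ vertices that has $\Delta(H_2')\le\delta-1$ and at most one vertex of degree $\delta-1$. Finally,
\[
\spex(n,T)\le f(\delta-1,n),\qquad\text{and}\qquad \spex(n,T)\ge f(\delta-2,n)\ \text{ if }\delta\ge2 .
\]
\end{thm}

\begin{thm}\label{thm:tight}
Let $T\in\tmld$ be a subgraph of $\overline{K}_l\vee mS_\delta$, let $n\ge256m^4/l$, and put $c=(m-1)((\delta-1)^2+1)$. Then every $G\in\SPEX(n,T)$ has the form $K_l\vee H_2$, where $\Delta(H_2)\le\delta-1$ and at most $c$ vertices have degree $\delta-1$ in $H_2$. Moreover,
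\[
f(\delta-2,n)\le\spex(n,T)\le f(\delta-2,n)+\frac{2c}{n}.
\]
\end{thm}

\begin{remark}
The lower bound in Theorem~\ref{thm:general} is printed in~\cite{DKK} without the condition $\delta\ge2$. The proof there uses that condition, and it cannot be dropped. Let $T$ be the six-vertex tree with two adjacent vertices of degree $3$, so that $l=2$ and $\delta=1$. Since $T\subseteq K_2\vee\overline{K}_{n-2}$, the first assertion of Theorem~\ref{thm:general} forces $G=K_{2,n-2}$. Hence $\spex(n,T)=\sqrt{2n-4}<\sqrt{2n-3}=f(-1,n)$.
\end{remark}

Both theorems rest on the following form of \cite[Theorem~5]{DKK} and \cite[Theorem~1.1]{FLSZ}.

\begin{thm}\label{thm:structure}
Let $T\in\tmld$, $n\ge256m^4/l$ and $G\in\SPEX(n,T)$. Let $x$ be a Perron vector of $G$ with largest entry $1$, and let $L$ consist of $l$ vertices of largest weight. Then $x_w\ge7/8$ for all $w\in L$, and every vertex of $L$ is adjacent to every vertex outside $L$.
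\end{thm}

The simplification lies in the proof of Theorem~\ref{thm:structure}, given in Section~\ref{sec:structure}. Greedy embedding shows that a $T$-free graph has at most $l|U|+3m|W|$ edges between any two vertex sets $U$ and $W$. The coefficient $l$ is sharp and the error is linear in $|W|$, so we can integrate this bound over all level sets $W$ of the Perron vector at once. This bounds the weight of every vertex in terms of its degree. No thresholds, counts of heavy vertices or pigeonhole argument are needed.

The greedy bound is standard; Waite and Aydin~\cite{WA} give a sharper form for bipartite host graphs. Integration over level sets is also a standard device. What we contribute is their use in place of the chain of estimates described above. Our last step, which rewires one vertex of small degree, is taken from~\cite{FLSZ}.

Section~\ref{sec:embedding} contains the embedding lemmas. Section~\ref{sec:spectral} deduces Theorems~\ref{thm:general} and~\ref{thm:tight} along the lines of~\cite{DKK}, except that one comparison now gives both the clique $K_l$ and the error term $2c/n$.

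\subsection{Terminology and notation}

Graphs are finite and simple. The join $H_1\vee H_2$ is formed from disjoint copies of $H_1$ and $H_2$ by adding all edges between them. In a graph $G$ with vertex set $V$, the neighborhood and degree of $v$ are $N(v)$ and $d(v)$, and the maximum degree is $\Delta(G)$. For sets $U,W\subseteq V$, which may overlap, $e(U,W)$ is the number of ordered pairs $(u,w)\in U\times W$ with $u$ adjacent to $w$. Thus $e(V,W)=\sum_{w\in W}d(w)$.

We denote the adjacency matrix by $\Adj_G$. A \emph{Perron vector} is a non-negative eigenvector of $\Adj_G$ for $\lambda(G)$; we do not assume that $G$ is connected. For a vector $x$ indexed by $V$, we call $x_v$ the \emph{weight} of $v$ and put $x(W)=\sum_{w\in W}x_w$. The eigenvalue equation then reads $\lambda(G)x_v=x(N(v))$.

\section{Tree embedding results}\label{sec:embedding}

\subsection{Edges between two sets in a \texorpdfstring{$T$}{T}-free graph}

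\begin{lem}\label{lem:edges}
Let $G$ be a $T$-free graph.
\begin{enumerate}[(i)]
\item Every non-empty subgraph of $G$ has a vertex of degree less than $m$.
\item For all $U,W\subseteq V$ we have $e(U,W)\le\min\{l,|W|\}\,|U|+3m|W|$.
\end{enumerate}
\end{lem}

\begin{proof}
Order $V(T)$ so that each vertex after the first has exactly one earlier neighbor. In a graph of minimum degree at least $m$ we can embed $T$ greedily in this order. This proves (i).

Part (ii) is trivial if $|W|\le l$, so it is enough to show $e(U,W)\le l|U|+3m|W|$. Repeated use of (i) shows that $G[W]$ has at most $m|W|$ edges, so $e(U\cap W,W)\le 2m|W|$.

Now take the bipartite graph formed by the edges between $U\setminus W$ and $W$. For as long as possible, delete from it a vertex of $U\setminus W$ of current degree at most $l$, or a vertex of $W$ of current degree at most $m$. Suppose that a non-empty graph remains. Its vertices in $U\setminus W$ have degree at least $l+1=|A|$, and its vertices in $W$ have degree more than $|B|$. So $T$ embeds greedily, with $A$ going into $W$ and $B$ into $U\setminus W$, a contradiction. Hence every vertex is deleted, and $e(U\setminus W,W)\le l|U|+m|W|$.
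\end{proof}

\subsection{Embedding in a join}

The next lemma and its counting proof are from \cite[Theorem~6]{DKK}.

\begin{lem}\label{lem:join}
Let $H=H_1\vee H_2$ have at least $m$ vertices, exactly $l$ of which lie in $H_1$.
\begin{enumerate}[(i)]
\item If $\Delta(H_2)\ge\delta$, then $H$ contains $T$.
\item If $\Delta(H_2)\le\delta-1$ and at most one vertex has degree $\delta-1$ in $H_2$, then $H$ is $T$-free.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Choose $a\in A$ of degree $\delta$ and place $A\setminus\{a\}$ on $H_1$. The rest of $T$ is a $K_{1,\delta}$ together with isolated vertices, and this fits in $H_2$.

(ii) Suppose $T\subseteq H$, and put $P=A\cap V(H_2)$ and $Q=B\cap V(H_1)$. Counting the vertices of $T$ in $H_1$ gives $(l+1-|P|)+|Q|\le l$, so $|Q|\le|P|-1$. The forest $T[P\cup Q]$ therefore has at most $2|P|-2$ edges. All other edges of $T$ that meet $P$ lie in $H_2$, and there are at most $(\delta-2)|P|+1$ of them. So fewer than $\delta|P|$ edges of $T$ meet $P$, contrary to the definition of $\delta$.
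\end{proof}

\subsection{Trees to which Theorem~\ref{thm:tight} applies}

This subsection is not used in the proofs of Theorems~\ref{thm:general}--\ref{thm:structure}. It gives a brief proof of the numerical criterion \cite[Corollary~12]{DKK} for the hypothesis of Theorem~\ref{thm:tight}. The idea of pruning branches comes from \cite[Lemma~11]{DKK}.

\begin{prop}\label{prop:criterion}
If $T\in\tmld$ and $m<(l+1)(\delta+1)$, then $T\subseteq\overline{K}_l\vee mS_\delta$.
\end{prop}

\begin{proof}
For $a\in A$ put $t_a=d_T(a)-\delta$, and for a subtree $S$ put $\omega(S)=\sum_{a\in A\cap V(S)}(1-t_a)$. Choose a minimal subtree $S$ such that
\begin{enumerate}[(a)]
\item every vertex of $B\cap V(S)$ has all its $T$-neighbors in $S$;
\item $d_S(a)\ge t_a+1$ for every $a\in A\cap V(S)$;
\item $\omega(S)\ge2$.
\end{enumerate}
This is possible because $T$ itself qualifies, with $\omega(T)=(l+1)(\delta+1)-m+1$.

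Suppose that $d_S(a)\ge t_a+2$ for some $a$, and remove a component of $S-a$ with the least value of $\omega$. This preserves (a) and (b). If that value is at most $0$, it also preserves (c). Otherwise at least $t_a+1$ components remain, each with $\omega\ge1$, so the new subtree has $\omega\ge(1-t_a)+(t_a+1)=2$. Both cases contradict minimality, so equality always holds in (b).

Put $P=A\cap V(S)$ and $Q=B\cap V(S)$. Counting the edges of $S$ gives $|P|+|Q|-1=\sum_{a\in P}(t_a+1)=2|P|-\omega(S)$, so $|Q|<|P|$. Thus $I=(A\setminus P)\cup Q$ has at most $l$ vertices, and it is independent by (a). Each vertex of $P$ has exactly $\delta-1$ neighbors outside $S$. No two share such a neighbor, since $S$ is connected and $T$ has no cycle. So each component of $T-I$ is an $S_\delta$ or a single vertex. Place $I$ in $\overline{K}_l$ and $T-I$ in $mS_\delta$.
\end{proof}

A further, more technical embedding criterion is stated in \cite[Theorem~7]{DKK}. Theorem~\ref{thm:tight} assumes embeddability directly, so we neither use nor reprove it.

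\section{The structure of spectral extremal graphs}\label{sec:structure}

We first put weights into Lemma~\ref{lem:edges}(ii).

\begin{lem}\label{lem:weighted}
Let $G$ be a $T$-free graph with at least $l$ vertices, let $x$ be a non-negative vector indexed by $V$, and let $s$ be the sum of its $l$ largest entries. Then for every $U\subseteq V$,
\[
\sum_{u\in U}x(N(u))\le s|U|+3m\,x(V).
\]
\end{lem}

\begin{proof}
Apply Lemma~\ref{lem:edges}(ii) to $U$ and $W_t=\{w:x_w>t\}$, and integrate over $t\ge0$. A vertex $w$ lies in $W_t$ exactly when $t<x_w$. So the integrals of $e(U,W_t)$, $\min\{l,|W_t|\}$ and $|W_t|$ are $\sum_{u\in U}x(N(u))$, $s$ and $x(V)$, respectively.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
Write $\lambda=\lambda(G)$ and $s=x(L)\le l$. Recall that $m\ge4$ and $l\le m/2$, so that $n\ge512m^3$. Since $K_{l,n-l}$ is $T$-free,
\begin{equation}\label{eq:lambda}
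\lambda^2\ge l(n-l)\ge256m^4-l^2,\qquad\text{and so}\qquad \lambda\ge16m^2-1\ge15m^2+3m .
\end{equation}

\emph{Step 1: weights are bounded by degrees.} Lemma~\ref{lem:weighted} with $U=V$ gives $(\lambda-3m)\,x(V)\le ln$. Hence $3m\,x(V)\le ln/(5m)$ by \eqref{eq:lambda}. With $U=N(v)$, the left side of the lemma is $\lambda^2x_v$. Thus every vertex $v$ satisfies
\begin{equation}\label{eq:vertex}
ln\,x_v\le\lambda^2x_v+l^2\le s\,d(v)+\frac{ln}{5m}+l^2\le s\,d(v)+\frac{ln}{4m}.
\end{equation}
Summing over an arbitrary set $W\subseteq V$ and using $s\le l$, we get
\begin{equation}\label{eq:set}
x(W)\le\frac{e(V,W)}{n}+\frac{|W|}{4m}.
\end{equation}

\emph{Step 2: $L$ has many common neighbors.} At a vertex of weight $1$, inequality \eqref{eq:vertex} and $d(v)\le n$ give $s\ge l-l/(4m)\ge l-1/8$. No weight exceeds $1$, so $x_w\ge7/8$ for all $w\in L$. Next, \eqref{eq:set} with $W=L$ gives $e(V,L)\ge(s-1/8)n\ge ln-n/4$. So at most $n/4$ pairs in $V\times L$ are non-adjacent, and the set $R$ of common neighbors of $L$ has $|R|\ge3n/4\ge m$.

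\smallskip
\emph{Step 3: there are no other vertices.} Suppose that $E=V\setminus(L\cup R)$ is non-empty. By Lemma~\ref{lem:edges}(i), some $v\in E$ has fewer than $m$ neighbors in $E$. It has fewer than $m-l-1$ neighbors in $R$, since otherwise $L\cup\{v\}$ would be one side of a $K_{l+1,m-l-1}$, which contains $T$. Choose $w\in L$ not adjacent to $v$ and put $W=N(v)\cup\{w\}$. Counting in $L$, $R$ and $E$ shows that $|W|\le2m$. Lemma~\ref{lem:edges}(ii) gives $e(V,W)\le ln+6m^2$, so by \eqref{eq:set},
\begin{equation}\label{eq:light}
\lambda x_v=x(N(v))=x(W)-x_w\le l+\frac{6m^2}{n}+\frac12-\frac78<l-\frac18\le s .
\end{equation}

Form $G'$ from $G$ by changing the neighborhood of $v$ to $L$. A copy of $T$ in $G'$ would have to use $v$, and so would miss some vertex of $R$. Replacing $v$ by that vertex would give a copy of $T$ in $G$. Hence $G'$ is $T$-free and $\lambda(G')\le\lambda$. On the other hand,
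\[
x\tr\Adj_{G'}x=\lambda\,x\tr x+2x_v\bigl(s-x(N(v))\bigr)\ge\lambda\,x\tr x .
\]
So $x$ maximizes the Rayleigh quotient of $\Adj_{G'}$, and therefore $\Adj_{G'}x=\lambda x$. At $v$ this equation says $s=\lambda x_v$, contradicting \eqref{eq:light}. Thus $E=\emptyset$.
\end{proof}

\section{The spectral bounds for a fixed tree}\label{sec:spectral}

\subsection{Proof of Theorem~\ref{thm:general}}

We need a familiar estimate for joins; its upper bound appears in~\cite{Tait,FLSZ}.

\begin{lem}\label{lem:f}
Let $H_1$ and $H_2$ have $l$ and $n-l\ge1$ vertices, and let $d\ge0$. If $\Delta(H_2)\le d$, then $\lambda(H_1\vee H_2)\le f(d,n)$. If every degree in $H_2$ is at least $d$, then $\lambda(K_l\vee H_2)\ge f(d,n)$.
\end{lem}

\begin{proof}
Write $f=f(d,n)$, so $f>d$. Let $y$ be the positive vector equal to $l$ on $H_2$ and to $f-d$ on the other $l$ vertices, and let $\Adj$ be the adjacency matrix of the join. The identities
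\[
(l-1)(f-d)+(n-l)l=f\cdot(f-d)\qquad\text{and}\qquad l(f-d)+dl=f\cdot l
\]
show that $\Adj y\le fy$ entrywise in the first case, and $\Adj y\ge fy$ in the second. Now take the inner product with a Perron vector of the join.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
By Theorem~\ref{thm:structure}, $G=H_1\vee H_2$ with $H_1=G[L]$. Lemma~\ref{lem:join}(i) gives $\Delta(H_2)\le\delta-1$, and then Lemma~\ref{lem:f} gives $\lambda(G)\le f(\delta-1,n)$. Each graph $K_l\vee H_2'$ in the statement is $T$-free by Lemma~\ref{lem:join}(ii), so its spectral radius is at most $\lambda(G)$.

If $\delta\ge2$, we can choose $H_2'$ with all degrees equal to $\delta-2$, apart from at most one equal to $\delta-1$. For example, put $k=n-l$ and join two elements of $\mathbb{Z}_k$ when their cyclic distance is at most $\lfloor(\delta-2)/2\rfloor$. If $\delta$ is odd, also add the edges $\{i,i+\lfloor k/2\rfloor\}$ for $0\le i<\lceil k/2\rceil$. Lemma~\ref{lem:f} now gives $\lambda(G)\ge f(\delta-2,n)$.
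\end{proof}

\subsection{Proof of Theorem~\ref{thm:tight}}

\begin{proof}
We have $\delta\ge2$, because $\overline{K}_l\vee mS_1=K_{l,m}$ is $T$-free. Keep the notation $x$, $L$, $s$, $\lambda$ of Section~\ref{sec:structure}, and put $f=f(\delta-2,n)$. We have just shown that $\lambda\ge f$, and that $G=H_1\vee H_2$ with $H_1=G[L]$ and $\Delta(H_2)\le\delta-1$.

Take a maximal family of disjoint copies of $S_\delta$ in $H_2$. It has at most $m-1$ members, since $G$ is $T$-free. A vertex of degree $\delta-1$ in $H_2$ is the center of an $S_\delta$, which must meet a member of the family. So that vertex is within distance $2$ in $H_2$ of the center of a member. A ball of radius $2$ in $H_2$ has at most $(\delta-1)^2+1$ vertices. Hence at most $c$ vertices have degree $\delta-1$ in $H_2$.

We can therefore delete at most $c$ edges from $H_2$ to get a graph $H_2'$ with $\Delta(H_2')\le\delta-2$. By Lemma~\ref{lem:f}, the graph $G'=K_l\vee H_2'$ has $\lambda(G')\le f$. Let $q$ be the number of non-edges of $H_1$, and let $M$ be the largest weight in $H_2$. All weights in $L$ are at least $7/8$, so
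\begin{equation}\label{eq:compare}
0\le(\lambda-f)\,x\tr x\le x\tr(\Adj_G-\Adj_{G'})x\le2cM^2-2q\,(7/8)^2 .
\end{equation}

Every $u\in V(H_2)$ satisfies $s\le\lambda x_u\le s+mM$. With \eqref{eq:lambda}, this gives
\begin{equation}\label{eq:small}
\frac{s}{\lambda}\le x_u\le M\le\frac{s}{\lambda-m}\le\frac{l}{15m^2}.
\end{equation}
Since $c\le m\delta^2$ and $l\delta<m$, we get $cM^2\le1/(225m)<(7/8)^2$. So \eqref{eq:compare} forces $q=0$, that is, $H_1=K_l$.

Finally, use the Cauchy--Schwarz inequality on $L$, together with \eqref{eq:small} and $\lambda^2\ge l(n-l)$:
\[
x\tr x\ge\frac{s^2}{l}+(n-l)\frac{s^2}{\lambda^2}\ge2(n-l)\frac{s^2}{\lambda^2}\ge2(n-l)\Bigl(1-\frac m\lambda\Bigr)^2M^2\ge nM^2 .
\]
The last inequality holds because $n-l\ge3n/4$ and $m/\lambda\le1/60$. Substituting in \eqref{eq:compare} gives $\lambda-f\le2c/n$.
\end{proof}

\end{document}
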